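\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\F}{{\bf F}}
\newcommand{\e}{{\bf e}}
\newcommand{\sha}{{\rm Sha}}
\newcommand{\red}{{\rm red}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Nrd}{{\rm Nrd}}

\begin{document}

\title{Isometries of lattices and Gauss sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bayer-Fluckiger has determined which integral polynomials without linear factors occur as characteristic polynomials on even, unimodular lattices of a given signature. We give a short proof of her theorem, based on one explicit lattice and on the maximal order of a local quaternion algebra. The proof also evaluates her obstruction: it is a list of signatures modulo $8$.
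\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Gross and McMullen \cite{GM} asked which polynomials are characteristic polynomials of isometries of even, unimodular lattices of signature $(r,s)$. For a monic polynomial $f$ with $f(0)\ne0$, put $f^*=f(0)^{-1}X^{\deg f}f(X^{-1})$, and call $f$ {\it symmetric} if $f^*=f$. Throughout, $F\in\Z[X]$ is monic, symmetric and without linear factors. Thus $F(0)=1$, and $F$ has even degree $2n$. Write $m(F)$ for the number of its roots of modulus $>1$; roots are always counted with multiplicity. Two necessary conditions go back to \cite{GM}:

\medskip
(C 1) {\it Each of $|F(1)|$, $|F(-1)|$ and $(-1)^nF(1)F(-1)$ is a square.}

\medskip
(C 2) {\it $r+s=2n$, the difference $r-s$ is divisible by $8$, and both $r-m(F)$ and $s-m(F)$ are even and non-negative.}

\medskip
Bayer-Fluckiger and Taelman \cite{BT} showed that these suffice for powers of irreducible polynomials. For other polynomials there is a global obstruction, and the main theorem of Bayer-Fluckiger's paper \cite{B1} describes it completely. Our purpose is to give a simpler proof of that theorem.

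\medskip
Let $I$ be the set of symmetric irreducible factors of $F$; all factors are taken monic. By Hensel's lemma, an irreducible factor $\varphi$ of $F$ in $\Z_p[X]$ reduces modulo $p$ to a power of one irreducible polynomial $\red(\varphi)\in\F_p[X]$. Call $f,g\in I$ {\it linked} if, for some prime $p$, they have symmetric irreducible factors $\varphi,\psi\in\Z_p[X]$ with $\red(\varphi)=\red(\psi)$. A {\it class} is an equivalence class of the relation on $I$ generated by linking. The obstruction group $\sha_F$ consists of the $\Z/2\Z$-valued functions on the set of classes, modulo constants.

Suppose that (C 1) and (C 2) hold, and let $t\in{\rm SO}_{r,s}(\R)$ be semi-simple with characteristic polynomial $F$. Bayer-Fluckiger attaches to $t$ a linear form $\epsilon+\epsilon_t$ on $\sha_F$, recalled in \S\ref{epsilon}. For a class $C$, let $\tau_t(C)$ be the index (positive minus negative squares) of the kernel of $\prod_{f\in C}f(t)$. Let $d(C)$ be the number of roots of $F$ on the unit circle that are roots of members of $C$.

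\begin{theoA}
Under {\rm (C 1)} and {\rm (C 2)}, these conditions on $t$ are equivalent:

{\rm (a)} $t$ preserves an even, unimodular lattice;

{\rm (b)} $\epsilon+\epsilon_t=0$;

{\rm (c)} $\tau_t(C)\equiv0\pmod 8$ for every class $C$.
\end{theoA}

\begin{theoB}
Under {\rm (C 1)} and {\rm (C 2)}, these conditions are equivalent:

{\rm (a)} some even, unimodular lattice of signature $(r,s)$ has a semi-simple isometry with characteristic polynomial $F$;

{\rm (b)} one of the linear forms $\epsilon+\epsilon_t$ is zero;

{\rm (c)} $|r-s|\leqslant 8\sum_C\lfloor d(C)/8\rfloor$.
\end{theoB}

The equivalences (a) $\Leftrightarrow$ (b) are Theorems 27.4 and 25.12 of \cite{B1}. The closed forms (c) come out of our proof. We also allow $F$ to have non-symmetric irreducible factors.

\medskip
One definition needs a comment. The arXiv text of \cite{B1}, whose numbering we follow, joins $f$ and $g$ as soon as they share a symmetric irreducible factor modulo $p$. Its proof then uses that they are linked in the above sense (Proposition 21.4 there). This does not follow, and with the weaker relation the theorem is false: see Example \ref{counter}. We have therefore taken the relation that the proof uses, which is also the one in Takada's formulation \cite[\S1.2]{T2}. The two agree if all the rings $\Z[X]/(f)$ are integrally closed, since distinct $p$-adic factors of $f$ then have coprime reductions.

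\medskip
The proof in \cite{B1} starts from the local theory of \cite{BT}. It computes residues in equivariant Witt groups separately at inert, tamely ramified and wildly ramified places. It also needs a transfer formula for Hasse--Witt invariants, and a spinor norm criterion for evenness at $2$. The later treatments \cite{B2}, \cite{B3}, \cite{T1}, \cite{T2} build on the same framework and extend the theorem to polynomials with linear factors, which we do not consider.

Our proof of Theorems A and B uses no result of these papers. It has three steps.

\medskip
$\bullet$ Condition (C 1) says that $\pm X^{-n}F$ is a square modulo $X^2-1$. A square root gives an ideal of $\Z[X]/(F)$ which is an even, unimodular lattice over $\Z$ (\S\ref{explicit}). This replaces the whole local existence theory.

\smallskip
$\bullet$ Milgram's formula shows that the congruences modulo $8$ are necessary (\S\ref{obstruction}).

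\smallskip
$\bullet$ We twist the explicit lattice to reach the required signature (\S\ref{signs}). At a finite place, a twist adds the norm form of a quaternion division algebra. The maximal order of that algebra does not depend on the quadratic subfield, so a single computation covers all primes and all ramification (\S\ref{planes}).

\medskip
The formula for $\epsilon+\epsilon_t$ follows in \S\ref{epsilon}. As a complement, \S\ref{global} shows that the same computation yields the criterion of \cite{B1} over arbitrary global fields.

\medskip
Several ideas are borrowed. The description of isometries by hermitian forms is Milnor's \cite{M}. The lattice of \S\ref{explicit} is, up to sign, an overlattice of McMullen's principal lattice \cite{Mc}; compare the Bezoutians of \cite{JRV}. Its generators imitate the classical passage from binary forms to ideals. Twisting and gluing are used as in \cite{GM}, \cite{Mc} and \cite{N}, and the sign of the quaternionic Gauss sum is due to Weil \cite{W}. Correcting parities along chains of linked factors comes from \cite[\S13]{B1}. Takada \cite{T2} computes the obstruction by comparison with an isometry known to preserve a lattice. There the reference isometry is supplied by the local-global theory, whereas here it is constructed first.

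\tableofcontents

\section{Isometries, lattices and hermitian forms}\label{basic}

This section fixes the notation and states the classical results that we use.

A {\it space} over $\Q$, $\Q_p$ or $\R$ is a finite dimensional vector space $V$ with a non-degenerate symmetric bilinear form $b$ and an isometry $t$. Over $\Q$ and $\Q_p$ we require the characteristic polynomial of $t$ to be integral, so that $V$ contains {\it stable} lattices, those with $tL=L$. Sums of spaces are orthogonal, $V^-$ is $V$ with the form $-b$, and $L^\sharp$ is the dual of $L$. Put $q(x)=b(x,x)/2$. A lattice is {\it even} if $q$ is integral on it. Since $q(tx)=q(x)$,
\begin{equation}\label{even}
q((1-t)x)=b((1-t)x,x).
\end{equation}

Call $V$ {\it admissible} if it contains a stable, even, unimodular lattice. Call it {\it split} if it is the direct sum of two stable, totally isotropic subspaces. The primary components $V_\varphi$ and $V_\psi$ of $t$ are orthogonal unless $\psi=\varphi^*$ (\cite[Lemma 3.1]{M}). Hence $V$ is the sum of a split space and of the $V_\varphi$ with $\varphi$ symmetric.

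The next lemma is standard in the theory of Witt groups.

\begin{lemma}\label{witt}
{\rm (a)} Split spaces over $\Q$ or $\Q_p$ are admissible.

{\rm (b)} A space $V$ over $\Q$ is admissible if all the $V\otimes\Q_p$ are.

{\rm (c)} Let $V$ and $V'$ be spaces over $\Q$. If $V$ and $V^-\oplus V'$ are admissible, then so is $V'$.
\end{lemma}

\begin{proof}
(a) Take a stable lattice in one isotropic summand and its dual in the other.

(b) A stable lattice in $V$ is even and unimodular at almost all primes. Modify it at the remaining ones.

(c) Let $N$ be a stable, even, unimodular lattice in $V\oplus V^-\oplus V'$. Let $U$ be the diagonal of $V\oplus V^-$, so that $U^\perp=U\oplus V'$. The projection $L$ of $N\cap U^\perp$ to $V'$ is a stable, even lattice. If $y\in L^\sharp$, then $b(y,\cdot)$ is integral on the direct summand $N\cap U^\perp$ of $N$, so it agrees there with $b(z,\cdot)$ for some $z\in N$. Then $z-y\in U^{\perp\perp}=U$, and hence $y\in L$.
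\end{proof}

\medskip
{\bf Gauss sums}

\medskip
Write $\e(x)=\exp(2\pi\sqrt{-1}\,x)$, and view $\Q_p/\Z_p$ inside $\Q/\Z$. For an even lattice $L$ in a quadratic space $V$ over $\Q_p$, put
$$\gamma_p(V)=|L^\sharp/L|^{-1/2}\sum_{x\in L^\sharp/L}\e(q(x)).$$
This number has modulus $1$ and is independent of $L$. If $V$ is defined over $\Q$ and has index $\tau$, then Milgram's formula holds:
\begin{equation}\label{milgram}
\prod_p\gamma_p(V\otimes\Q_p)=\e(\tau/8).
\end{equation}
See \cite[Appendix 4]{MH} and \cite[Chapter 5, \S8]{Sch}. Clearly $\gamma_p$ is multiplicative and $\gamma_p(V^-)=\gamma_p(V)^{-1}$. It equals $1$ on spaces that contain an even, unimodular lattice, in particular on split spaces.

\medskip
{\bf Hermitian forms}

\medskip
For $f\in I$, the field $E_f=\Q[X]/(f)$ has the involution $\overline X=X^{-1}$. Let $K_f$ be its fixed field. For a place $w$ of $K_f$, with completion $K_w$, put $E_w=E_f\otimes_{K_f}K_w$. Call $w$ {\it non-split} if $E_w$ is a field. The non-split places above a place $v$ of $\Q$ correspond to the symmetric irreducible factors $\varphi$ of $f$ over $\Q_v$, through $E_w=\Q_v[X]/(\varphi)$.

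If $w$ is finite and non-split, put $\red(w)=\red(\varphi)$. Two such places, possibly of different fields, are {\it linked} if they lie above the same prime and have the same $\red$. So $f$ and $g$ are linked exactly when $K_f$ and $K_g$ have linked places. Every $f$ is linked to itself, because a non-square of $K_f$ remains a non-square at infinitely many places (\cite[65:15]{OM}).

Let $\theta_w:K_w^\times\to\Z/2\Z$ be the homomorphism whose kernel is the group of norms from $E_w$. It is zero if $w$ is split. We need Hilbert's reciprocity law and its converse (\cite[71:18 and 71:19]{OM}).

\begin{theo}\label{hilbert}
A set of non-split places of $K_f$ equals $\{w\mid\theta_w(\lambda)=1\}$ for some $\lambda\in K_f^\times$ if and only if it is finite of even cardinality.
\end{theo}

For $\alpha\in K_f^\times$, let $\langle\alpha\rangle$ be the space $E_f$ with $b(x,y)=\Tr_{E_f/\Q}(\alpha x\overline y)$ and with $t$ the multiplication by $X$. For $\alpha\in K_w^\times$, the same notation denotes the analogous space $E_w$ over $\Q_v$. A space with minimal polynomial $f$ or $\varphi$ is the trace of a hermitian form (\cite[\S1]{M}). It is therefore a sum $\langle\alpha_1,\dots,\alpha_m\rangle$ of such spaces, and its {\it hermitian determinant} $\alpha_1\cdots\alpha_m$ is well defined modulo norms.

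The {\it Milnor index} of a real space with characteristic polynomial $F$ is the function $\tau$ that assigns to each symmetric irreducible factor $\varphi\in\R[X]$ of $F$ the index of $V_\varphi$. At a real non-split place, $\langle\alpha\rangle$ is a definite plane with the sign of $\alpha$. So if $t$ is semi-simple and $\varphi$ has multiplicity $m$, then $\tau(\varphi)$ is a sum of $m$ terms $\pm2$, and all choices of signs occur. Moreover $\tau$ then determines the space up to isomorphism. Indeed, the remaining split summand is $U\oplus U^*$, where $U$ corresponds to the roots of modulus $>1$.

For a class $C$, let $V_C$ be the sum of the $V_\varphi$ with $\varphi$ dividing a member of $C$. Over $\Q$ or $\R$, its index $\tau(C)$ is the sum of the corresponding $\tau(\varphi)$. The index of $V$ is $\sum_C\tau(C)$.

\section{An explicit lattice}\label{explicit}

We first solve the problem without prescribing the signature.

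\begin{prop}\label{base}
If {\rm (C 1)} holds, then there is an admissible space over $\Q$ whose isometry is semi-simple with characteristic polynomial $F$.
\end{prop}

\begin{proof}
Suppose first that $F\ne1$ is square-free. Put
$$Y=X+X^{-1},\qquad \omega=X-X^{-1},\qquad P=X^{-n}F\in\Z[Y].$$
The ring $R=\Z[X,X^{-1}]/(P)$ has the involution $\overline X=X^{-1}$ and the basis $X^{1-n},\dots,X^n$. Let $\ell(x)$ be the coefficient of $X^n$ in $x\in R$. The relation $P=0$ gives $\ell(X^{-n})=-1$, so $\ell(\overline x)=-\ell(x)$ for all $x$. The pairing $\ell(xy)$ is unimodular, because the matrix $(\ell(X^iX^{n-j}))_{0\leqslant i,j<2n}$ is triangular with diagonal entries $1$.

Since $F(\pm1)\ne0$, the element $\omega$ is invertible in $V=R\otimes\Q$. Set
$$b(x,y)=\ell(x\overline y/\omega).$$
This form is symmetric, as $\overline\omega=-\omega$, and $R^\sharp=\omega R$. Multiplication by $X$ is a semi-simple isometry with characteristic polynomial $F$.

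Condition (C 1) means that the values of $P$ at $X=\pm1$ are $\eta u_\pm^2$, with a common sign $\eta$ and positive integers $u_\pm$. The two values have the same parity, so
$$\beta=\frac{u_++u_-}2+\frac{u_+-u_-}2\,X$$
has integral coefficients, and $\beta(\pm1)=u_\pm$. The polynomial $\beta\overline\beta-\eta P\in\Z[Y]$ vanishes at $Y=\pm2$. As $Y^2-4=\omega^2$, we get
\begin{equation}\label{square}
\beta\overline\beta-\eta P=\omega^2H,\qquad H\in\Z[Y].
\end{equation}
We claim that the ideal $L=\omega R+\beta R$ is even and unimodular.

If $z=\overline z$, then $\ell(\omega z)=2\ell(Xz)$. Hence, for $x\in R$,
$$q(\omega x)=-\ell(Xx\overline x)\in\Z,\qquad q(\beta x)=\ell(XHx\overline x)\in\Z.$$
Since also $b(\omega R,R)\subset\Z$, the lattice $L$ is even, and $L\subset L^\sharp$.

We have $[R:\omega R]=|F(1)F(-1)|=(u_+u_-)^2$. By \eqref{square}, the ring $R/L$ is $\Z[X]/(X^2-1,\beta)$, of order $\beta(1)\beta(-1)=u_+u_-$. Therefore
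$$[L^\sharp:\omega R]=[R:L]=u_+u_-=[L:\omega R],$$
and $L=L^\sharp$.

In general, write $F=F_0GG^*$, where $F_0$ is the product of the $f\in I$ of odd multiplicity. Then $G(0)=\pm1$, and $X^{-\deg G}GG^*$ has the values $G(0)G(1)^2$ and $G(0)G(-1)^2$ at $1$ and $-1$. So $F_0$ satisfies (C 1). Take the space just constructed for $F_0$, or $0$ if $F_0=1$. Add the split space $U\oplus U^*$, where $U$ is a semi-simple module with characteristic polynomial $G$.
\end{proof}

\section{Anisotropic planes}\label{planes}

Here we compare two hermitian lines at a place $w$ of $K_f$ above a prime $p$. Let $\alpha,\lambda\in K_w^\times$, and consider the space $\langle-\alpha,\lambda\alpha\rangle$. If $\lambda=z\overline z$ is a norm, this space is split by the two subspaces $\{(\pm zy,y)\mid y\in E_w\}$. If $\theta_w(\lambda)=1$, we call it an {\it anisotropic plane at $w$}.

\begin{lemma}\label{quaternion}
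Let $A$ be an anisotropic plane at $w$. Let $k$ be the residue field of $K_w$, let $k'$ be its quadratic extension, and let ${\rm N}:k'\to k$ be the norm. Then $A$ contains a stable, even lattice $L$ with $L^\sharp/L\simeq k'$, in such a way that

{\rm (a)} $q(x)=\frac1p\,\mu({\rm N}x)$ for a non-zero linear map $\mu:k\to\F_p$;

{\rm (b)} $t$ is the multiplication by a root $\zeta$ of $\red(w)$ with ${\rm N}\zeta=1$.

\noindent Moreover $\gamma_p(A)=-1$.
\end{lemma}

\begin{proof}
Let $B=E_w\oplus E_w\xi$, with $\xi^2=\lambda$ and $\xi x=\overline x\xi$. This is a quaternion division algebra over $K_w$, and $\Nrd(x+y\xi)=x\overline x-\lambda y\overline y$. So $A$ is $B$ with $q=\Tr_{K_w/\Q_p}(-\alpha\,\Nrd)$, and $t$ is the left multiplication by $X$.

The structure of $B$ is as follows (\cite[Chapitre II, \S1]{V}). Its integral elements form an order $\mathcal O$ with maximal ideal $\mathcal O\Pi$, where $\varpi=\Nrd(\Pi)$ is a uniformizer of $K_w$. We have $\mathcal O/\mathcal O\Pi=k'$, and conjugation induces the non-trivial automorphism of $k'/k$. The dual of $\mathcal O$ for the reduced trace is $\mathcal O\Pi^{-1}$.

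Right multiplication by $\Pi$ commutes with $t$ and multiplies $\Nrd$ by $\varpi$. We may therefore assume that $\alpha$ generates the inverse different of $K_w/\Q_p$. Then $L=\mathcal O$ is stable and even, and $L^\sharp=\mathcal O\Pi^{-1}$. Identify $k'$ with $L^\sharp/L$ by $x\mapsto x\Pi^{-1}$. The map $y\mapsto\Tr_{K_w/\Q_p}(-\alpha\varpi^{-1}y)$ induces a non-zero homomorphism $k\to\Q_p/\Z_p$, which gives (a). For (b), take for $\zeta$ the residue of $X$.

Each element of $k^\times$ is the norm of $|k|+1$ elements of $k'$. Hence $\sum_{x\in k'}\e(q(x))=1-(|k|+1)=-|k|$, and $\gamma_p(A)=-1$.
\end{proof}

\begin{coro}\label{twist}
For all $\alpha,\lambda\in K_w^\times$ we have $\gamma_p\langle\lambda\alpha\rangle=(-1)^{\theta_w(\lambda)}\gamma_p\langle\alpha\rangle$.
\end{coro}

\begin{proof}
The quotient of the two Gauss sums is $\gamma_p\langle-\alpha,\lambda\alpha\rangle$.
\end{proof}

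\begin{prop}\label{glue}
The sum of two anisotropic planes at linked places is admissible.
\end{prop}

\begin{proof}
Let $h\in\F_p[X]$ be the common value of $\red$, and let $L$ be the sum of the two lattices of Lemma \ref{quaternion}. Then $D=L^\sharp/L=k_1'\oplus k_2'$ is a non-degenerate quadratic space over $\F_p$, with the form $pq$. It is enough to find a stable subspace $U\subset D$ of half the dimension on which $q$ vanishes. Its inverse image in $L^\sharp$ will be stable, even and unimodular.

Suppose that $\deg h=1$. Then $t$ is a scalar on $D$, so all subspaces are stable. Over any finite field, the Witt classes of even dimensional quadratic forms make up a group of order $2$. Neither $k_1'$ nor $k_2'$ is hyperbolic, since their Gauss sums are negative. So $D$ is hyperbolic, and $U$ exists.

Suppose that $\deg h>1$, and let $\kappa=\F_p[X]/(h)$. In each summand we have $\zeta\ne\pm1$ and ${\rm N}\zeta=1$, so $\kappa=\F_p(\zeta)$ is not contained in $k$. Consequently $[k':\kappa]$ is odd, and the involution $X\mapsto X^{-1}$ of $\kappa$ is non-trivial. The bilinear form of $D$ is thus the trace of an even dimensional hermitian form over the finite field $\kappa$. Such a form is hyperbolic, so there is a $\kappa$-subspace $U=U^\perp$. As $U=(1-t)U$, formula \eqref{even} shows that $q$ vanishes on $U$.
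\end{proof}

\section{The obstruction}\label{obstruction}

We now show that the Gauss sum of a unimodular lattice is trivial class by class.

\begin{lemma}\label{local}
Let $V$ be a space over $\Q_p$ with characteristic polynomial $F$. Suppose that $V$ contains a stable, unimodular lattice $L$, and that $\gamma_p(V)=1$. Then $\gamma_p(V_C)=1$ for every class $C$.
\end{lemma}

\begin{proof}
For $h\in\F_p[X]$ irreducible, let $V(h)$ be the sum of the $V_\varphi$ with $\red(\varphi)=h$. By Hensel's lemma, $L$ is the direct sum of the lattices $L(h)=L\cap V(h)$. Let $h$ be symmetric. Then $L(h)$ is an orthogonal summand of $L$, hence unimodular. Split spaces have Gauss sum $1$, so
\begin{equation}\label{block}
\gamma_p(V(h))=\prod_{\varphi=\varphi^*,\ \red(\varphi)=h}\gamma_p(V_\varphi),
\end{equation}
and the product of these numbers over all symmetric $h$ is $\gamma_p(V)=1$.

If $h\ne X-1$, then $1-t$ is bijective on $L(h)$. By \eqref{even} the lattice $L(h)$ is even, so $\gamma_p(V(h))=1$. The one remaining factor $\gamma_p(V(X-1))$ must then be $1$ too.

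By the definition of linking, the polynomials $\varphi$ in any one product \eqref{block} divide members of a single class. So $\gamma_p(V_C)$ is a product of some of the numbers $\gamma_p(V(h))$.
\end{proof}

\begin{coro}\label{necessary}
An admissible space over $\Q$ with characteristic polynomial $F$ has $\tau(C)\equiv0\pmod8$ for every class $C$.
\end{coro}

\begin{proof}
The lemma applies at every prime. Now use \eqref{milgram} for $V_C$.
\end{proof}

\section{Changing the Milnor index}\label{signs}

The following theorem is the equivalence (a) $\Leftrightarrow$ (c) of Theorem A.

\begin{theo}\label{main}
Suppose that {\rm (C 1)} holds. A semi-simple isometry of a real quadratic space, with characteristic polynomial $F$ and Milnor index $\tau$, preserves an even, unimodular lattice if and only if $\tau(C)\equiv0\pmod8$ for every class $C$.
\end{theo}

\begin{proof}
Necessity is Corollary \ref{necessary}. For the converse it suffices to find a semi-simple admissible space over $\Q$ with characteristic polynomial $F$ and Milnor index $\tau$, because these data determine the real space. Write the space of Proposition \ref{base} as
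$$V=W\oplus\bigoplus_{j\in J}\langle\alpha_j\rangle,$$
with $W$ split, $f_j\in I$ and $\alpha_j\in K_{f_j}^\times$. Choose sets $T_j$ of real non-split places of $K_{f_j}$ such that reversing the signs of each $\alpha_j$ at the places of $T_j$ turns the Milnor index of $V$ into $\tau$. A reversal with $f_j\in C$ changes the index of $V_C$ by $\pm4$. That index is divisible by $8$ at the start, by Corollary \ref{necessary}, and at the end, by hypothesis. Hence
\begin{equation}\label{parity}
\sum_{f_j\in C}|T_j|\ \text{ is even for every class } C.
\end{equation}

Join $j\ne j'$ by an edge if $f_j$ and $f_{j'}$ are linked. The connected components of this graph are the sets $\{j\mid f_j\in C\}$. To {\it move} along an edge, choose linked places $w$ of $K_{f_j}$ and $w'$ of $K_{f_{j'}}$, and replace $T_j$ and $T_{j'}$ by their symmetric differences with $\{w\}$ and $\{w'\}$. Moving along a path changes the parity of $|T_j|$ at its two ends only. So by \eqref{parity}, finitely many moves make every $|T_j|$ even.

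The moves do not affect the real places. For each prime $p$ and each $h\in\F_p[X]$, they preserve the parity of the number of pairs $(j,w)$ with $w\in T_j$ above $p$ and $\red(w)=h$. This number was $0$ at the start, so it is even at the end.

By Theorem \ref{hilbert} there are $\lambda_j\in K_{f_j}^\times$ with $\theta_w(\lambda_j)=1$ exactly for $w\in T_j$. The space
$$V'=W\oplus\bigoplus_{j\in J}\langle\lambda_j\alpha_j\rangle$$
has Milnor index $\tau$. Over $\Q_p$, the space
$$V^-\oplus V'=W^-\oplus W\oplus\bigoplus_{j\in J}\langle-\alpha_j,\lambda_j\alpha_j\rangle$$
is the sum of a split space and of one anisotropic plane for each pair $(j,w)$ with $w\in T_j$ above $p$. By the previous paragraph, these planes can be grouped in twos at linked places. Proposition \ref{glue} and Lemma \ref{witt} (a), (b) show that $V^-\oplus V'$ is admissible. By Lemma \ref{witt} (c), so is $V'$.
\end{proof}

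\section{Local data and the homomorphism $\epsilon+\epsilon_t$}\label{epsilon}

It remains to translate Theorem \ref{main} into the language of \cite[\S\S23--27]{B1}. Suppose that (C 1) and (C 2) hold. Let $M$ be the semi-simple $\Q[X]$-module with characteristic polynomial $F$. By a {\it form} on $M$ or $M\otimes\Q_v$ we mean one that makes it a space, with $t=X$. For a form $b_v$ on $M\otimes\Q_v$ and $f\in I$, put
$$a(b_v)(f)=\sum_w\theta_w({\det}_w b_v)\in\Z/2\Z.$$
Here $w$ runs over the non-split places of $K_f$ above $v$, and $\det_wb_v$ is the hermitian determinant of the component at $w$.

Let $q_{r,s}$ be the rational form of an even, unimodular lattice of signature $(r,s)$. A {\it local datum} at $p$ is a form $b_p$ on $M\otimes\Q_p$ that is isomorphic to $q_{r,s}\otimes\Q_p$ and contains a stable, unimodular lattice.

Any even, unimodular lattice of rank $2n$ has index divisible by $8$, hence determinant $(-1)^n$. It is therefore hyperbolic over every $\Z_p$, since even, unimodular $\Z_p$-lattices are classified by rank and determinant (\cite[\S\S92--93]{OM}). It follows that every local datum has $\gamma_p=1$. It also follows that the completions of the space of Proposition \ref{base} are local data.

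So we can choose local data with $a(b_p)=0$ for almost all $p$; fix any such choice. A semi-simple $t\in{\rm SO}_{r,s}(\R)$ with characteristic polynomial $F$ gives a form $b_\infty$ on $M\otimes\R$. For $c:I\to\Z/2\Z$ constant on classes, one sets
$$\epsilon(c)=\sum_p\sum_{f\in I}c(f)\,a(b_p)(f),\qquad
\epsilon_t(c)=\sum_{f\in I}c(f)\,a(b_\infty)(f).$$
In \cite{B1}, $\epsilon_t$ is written $\epsilon_a$ with $a=a(b_\infty)$, and another invariant linear form may replace the trace. That multiplies the determinants by elements of $K_f^\times$, which leaves $\epsilon+\epsilon_t$ unchanged by Theorem \ref{hilbert}.

\begin{prop}\label{formula}
Let $1_C$ be the characteristic function of a class $C$. Then $\tau_t(C)$ is divisible by $4$, and
$$(\epsilon+\epsilon_t)(1_C)\equiv\tau_t(C)/4\pmod2.$$
\end{prop}

\begin{proof}
By weak approximation, the diagonal entries of a form on $M$ can be given arbitrary signs. So there is a form $b$ on $M$ with $b\otimes\R\simeq b_\infty$. By Corollary \ref{twist},
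$$\gamma_p(M_C,b)=(-1)^{\nu_p}\gamma_p(M_C,b_p),\qquad
\nu_p=\sum_{f\in C}\bigl(a(b_p)(f)+a(b\otimes\Q_p)(f)\bigr),$$
and $\gamma_p(M_C,b_p)=1$ by Lemma \ref{local}. Theorem \ref{hilbert} gives $\sum_pa(b\otimes\Q_p)=a(b_\infty)$, so $\sum_p\nu_p=(\epsilon+\epsilon_t)(1_C)$. Multiplying over $p$ and using \eqref{milgram}, we obtain $\e(\tau_t(C)/8)=(-1)^{(\epsilon+\epsilon_t)(1_C)}$.
\end{proof}

In particular, $\epsilon+\epsilon_t$ does not depend on the local data. It vanishes on the constants, because $\sum_C\tau_t(C)=r-s$, and so it is a linear form on $\sha_F$.

\begin{proof}[Proof of Theorems A and B]
The functions $1_C$ generate $\sha_F$, so Theorem A follows from Theorem \ref{main} and Proposition \ref{formula}. Letting $t$ vary gives (a) $\Leftrightarrow$ (b) in Theorem B.

For (c), let $\tau$ run over the Milnor indices of all semi-simple real spaces with characteristic polynomial $F$. The numbers $\tau(C)$ then run independently over $-d(C),-d(C)+4,\dots,d(C)$. By Proposition \ref{base} and Corollary \ref{necessary}, this list contains a multiple of $8$. It therefore contains all multiples of $8$ of absolute value at most $d(C)$. By Theorem \ref{main}, the indices $r-s=\sum_C\tau(C)$ that occur in (a) are exactly the multiples of $8$ of absolute value at most $8\sum_C\lfloor d(C)/8\rfloor$.
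\end{proof}

\section{Examples}

\begin{example}
Take $F=\Phi_7^2\Phi_{14}^2$, the opening example of \cite{B1}. The two cyclotomic factors are coprime modulo every odd prime, and over $\Z_2$ each is a product of two non-symmetric irreducible cubics. So there are two classes, each with $d(C)=12$. Theorem B gives $|r-s|\leqslant16$, which excludes the definite lattices of rank $24$.
\end{example}

\begin{example}\label{counter}
This example shows that linking cannot be read off modulo $p$. Let
$$f=X^2+1,\qquad g=X^4-3X^3-7X^2-3X+1,\qquad F=f^2g^2.$$
We have $X^{-2}g=Y^2-3Y-9$, with roots $Y=3(1\pm\sqrt5)/2$. One root exceeds $2$ and the other lies between $-2$ and $2$. So $g$ is irreducible, $K_g=\Q(\sqrt5)$ and $m(F)=2$. Conditions (C 1) and (C 2) hold for $(r,s)=(10,2)$.

Modulo $3$, the polynomial $f$ is irreducible and symmetric, and $g\equiv f^2$. If this were enough to join $f$ and $g$, the obstruction group would be trivial, and the signature $(10,2)$ would occur.

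However, $g(\sqrt{-1})=9$, so $3$ is the only prime that could link $f$ and $g$. The only place of $K_g$ above $3$ has residue field $\F_9$, where $Y^2-4=-1$ is a non-zero square. This place is therefore split. Hence $\{f\}$ and $\{g\}$ are distinct classes, each with $d(C)=4$. By Theorem B, only the signature $(6,6)$ occurs.
\end{example}

\section{Lattices over global fields}\label{global}

In \cite{B1}, the results over $\Z$ are deduced from a criterion over global fields in which local solutions are assumed to exist (Theorems 23.4 and 24.2 there). We have not needed it, but it too follows from \S\ref{planes}, again with an adjusted linking relation.

Let $K$ be a global field of characteristic $\ne2$. Let $\Sigma$ be a finite non-empty set of places containing the archimedean ones, $O$ the ring of $\Sigma$-integers, and $\Lambda$ an $O$-algebra with involution. Let $M=\bigoplus_{i\in I}E_i^{n_i}$, where $\prod E_i$ is a product of finite extensions of $K$ and a quotient of $\Lambda\otimes K$. Assume that the involution induces a non-trivial involution of each $E_i$, with fixed field $K_i$. A {\it form} on $M$ is now a non-degenerate symmetric bilinear form for which the involution of $\Lambda$ is adjunction. Using non-zero linear maps $K_i\to K$ in place of the traces, we define $\theta_w$ and $a(b_v)$ as before.

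For $v\notin\Sigma$, with uniformizer $\varpi_v$, the {\it residue} $\partial_v$ of a form containing a $\Lambda$-lattice is the Witt class of $L^\sharp/L$, where $L$ is any $\Lambda$-lattice with $\varpi_vL^\sharp\subset L\subset L^\sharp$. It is a homomorphism of Witt groups, and its target is a direct sum indexed by the simple modules (\cite[Theorems 4.3 and 3.12]{BT}).

Fix a quadratic form $Q$ over $K$ and classes $\delta_v$ for $v\notin\Sigma$, almost all zero. A {\it local datum} at $v$ is a form $b_v$ on $M\otimes K_v$ isomorphic to $Q\otimes K_v$, with $\partial_vb_v=\delta_v$ if $v\notin\Sigma$. Assume that local data exist at all places. A {\it global solution} is a form on $M$ whose completions are all local data.

At a finite non-split place $w$ of $K_i$, hermitian forms are classified by rank and determinant (\cite[10.1.6]{Sch}). So there is a single anisotropic plane $A_w$. Call two such places $w,w'$ {\it linked} if they lie above the same place $v$, and either $v\in\Sigma$ or $\partial_vA_w=\partial_vA_{w'}$. This defines classes in $I$ as before.

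\begin{lemma}\label{freedom}
Let $b_v$ be a local datum at a finite place, and let $b_v'$ be another form on $M\otimes K_v$. Let $T$ be the set of places above $v$, of the various $K_i$, at which their hermitian determinants differ. Then $b_v'$ is a local datum if and only if $T$ is a disjoint union of pairs of linked places.
\end{lemma}

\begin{proof}
The Witt classes of $b_v'$ and $b_v$ differ by $\sum_{w\in T}A_w$. The proof of Lemma \ref{quaternion} applies with $K_v$ in place of $\Q_p$, Gauss sums being formed with an additive character of $K_v$ as in \cite{W}. The determinant of $\langle\alpha\rangle$ over $K_v$ is independent of $\alpha$, because ${\rm N}_{E_w/K_v}(\alpha)$ is a square. So the quadratic form $A_w$ has trivial discriminant, and it is not hyperbolic, its Gauss sum being $-1$. The even dimensional Witt classes of trivial discriminant over $K_v$ form a group of order $2$. Hence $b_v'\simeq Q\otimes K_v$ if and only if $|T|$ is even. This settles the case $v\in\Sigma$.

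Let $v\notin\Sigma$. Then $\partial_vA_w$ is the class of $k'$, on which $\Lambda$ acts through a subfield $\kappa=\Lambda/\mathfrak m_w$. It lies in the summand indexed by $\kappa$, which is the Witt group of $\kappa$ with its involution. If $\kappa\not\subset k$, then $[k':\kappa]$ is odd, and $\partial_vA_w$ is the non-zero element of a group of order $2$. If $\kappa\subset k$, it is the polar form of an even dimensional, non-hyperbolic quadratic form over $\kappa$. This is the non-zero even dimensional class in odd characteristic, and is zero in characteristic $2$.

Thus $\partial_vA_w$ is killed by $2$ and depends only on $\mathfrak m_w$, and its distinct non-zero values are linearly independent. So $\sum_{w\in T}\partial_vA_w=0$ if and only if each non-zero value is taken an even number of times. When $|T|$ is even, the same then holds for the value $0$.
\end{proof}

If $\Lambda=O[X,X^{-1}]$ and $\Sigma$ consists of the archimedean places, the proof shows that linking means $\mathfrak m_w=\mathfrak m_{w'}$, as in \S\ref{basic}. In general, the relation differs from that of \cite[\S21]{B1} in two further ways, both dictated by the lemma. It takes account of the finite places of $\Sigma$, and it links all places with zero residue above a dyadic $v$.

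The unit hermitian forms give a form on $M$ with the same local determinants as $Q$. At almost all places both forms are unimodular and $\delta_v=0$, so this form is a local datum there. Choose local data that agree with it almost everywhere.

\begin{theo}
There is a global solution inducing the chosen archimedean local data if and only if $\sum_v\sum_{i\in C}a(b_v)(i)=0$ for every class $C$. These sums do not depend on the local data at the finite places.
\end{theo}

\begin{proof}
Linked places belong to the same class, so Lemma \ref{freedom} gives the independence. Necessity then follows from Theorem \ref{hilbert}, which holds over global fields.

Conversely, let $T_i$ be the finite set of places $w$ of $K_i$ with $\theta_w(\det_wb_v)=1$. By hypothesis, $\sum_{i\in C}|T_i|$ is even for every $C$. The moves of \S\ref{signs} make every $|T_i|$ even, and by Lemma \ref{freedom} each move is realized by a change of local datum at one finite place. Now build a diagonal hermitian form on $E_i^{n_i}$. Choose $n_i-1$ entries with the required signs, and choose the last one by Theorem \ref{hilbert} so that the determinant is a non-norm exactly at $T_i$. The completions of the resulting form on $M$ are isomorphic to the new local data.
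\end{proof}

\end{document}
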